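\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,times,hyperref}
\usepackage[hmargin=1.2in,vmargin=1.2in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qu}[thm]{Question}
\numberwithin{equation}{section}
\newtheoremstyle{dotless}{}{}{\itshape}{}{\bfseries}{}{ }{}
\theoremstyle{dotless}
\newtheorem*{repthm}{Theorem}
\newtheorem*{repcor}{Corollary}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Sharp criteria for contraction]{Sharp criteria for contraction in CAT(0) and asymptotically CAT(0) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sultan proved that Morse quasi-geodesics in CAT(0) spaces are strongly contracting. We determine how far each of the two hypotheses can be relaxed. Suppose that the metric is convex only up to a sublinear error $\delta(t)$ at scale $t$. Then the theorem holds in all such spaces if and only if $\int_1^\infty\delta(t)t^{-2}dt<\infty$. For every $\delta$ we bound the contraction function of a Morse subset, and the bound is optimal up to an absolute constant in the exponent. In particular the theorem fails in asymptotically CAT(0) spaces, but only by a factor $r^{o(1)}$. In all these spaces the Morse property need only be tested on $(K,0)$ quasi-geodesics, for any single $K>1$. In CAT(0) spaces any single pair $(K,L)\neq(1,0)$ suffices, and we find the resulting contraction constant up to an absolute factor.
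\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and Overview}\label{sec:intro}
There are several ways to say that a subset $Y$ of a geodesic space behaves like a convex subset of hyperbolic space. It is \emph{Morse} if, for all $K$ and $L$, the $(K,L)$ quasi-geodesics with endpoints on $Y$ stay in a bounded neighborhood of $Y$. It is \emph{strongly contracting} if balls that miss $Y$ have uniformly bounded nearest point projections to $Y$. The first property is invariant under quasi-isometry, while the second has stronger consequences. Both are read off from the \emph{contraction function} $\rho_Y(r)$, which measures the projections of such balls centered within $r$ of $Y$. Strong contraction says that $\rho_Y$ is bounded, and by \cite{acgh} the Morse property says that $\rho_Y$ is sublinear.

Sultan \cite{sultan} proved that for quasi-geodesics in a CAT(0) space the two properties coincide, and agree with $(b,c)$--contraction and with a cutpoint condition in asymptotic cones. He also observed that a bounded error in the CAT(0) inequality does no harm. In this paper we ask how large the error may be, and how much of the Morse property is needed.

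An \emph{error function} is a concave function $\delta:[0,\infty)\to[1,\infty)$ with $\delta(t)/t\to0$ as $t\to\infty$. We call a space $X$ \emph{$\delta$--convex} if one can choose, for all $x,y\in X$, a constant speed geodesic $\sigma_{xy}:[0,1]\to X$ from $x$ to $y$ so that
\begin{equation}\label{eq:convex}
d(\sigma_{xy}(t),\sigma_{x'y'}(t))\le(1-t)\,d(x,x')+t\,d(y,y')+\delta\big(\diam\{x,y,x',y'\}\big).
\end{equation}
CAT(0), Busemann and injective spaces satisfy this with no error term. Every asymptotically CAT(0) space in the sense of Kar \cite{kar} satisfies it for some $\delta$. The quantity that governs contraction turns out to be
$$I(r)=\int_1^r\frac{\delta(t)}{t^2}\,dt.$$

\begin{repthm}\textbf{\ref{thm:main}.} \textup{(Main Theorem)}
Let $X$ be a $\delta$--convex space, $Y\subset X$ a nonempty subset, and $K>1$. The following are equivalent:
\begin{enumerate}
\item $Y$ is Morse,
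\item the $(K,0)$ quasi-geodesics with endpoints on $Y$ stay in a bounded neighborhood of $Y$,
\item for some $C$, we have $\rho_Y(r)\le Ce^{1200I(r)}$ for all $r\ge1$.
\end{enumerate}
If $I(\infty)<\infty$, they are also equivalent to each of:
\begin{enumerate}
\setcounter{enumi}{3}
\item $Y$ is strongly contracting,
\item $Y$ is $(b,c)$--contracting for some $b,c$.
\end{enumerate}
If $Y$ is a bi-infinite quasi-geodesic, then \textup{(1)--(3)} hold if and only if cutpoints separate the points of its ultralimit in every asymptotic cone. In that case its divergence is at least a constant times $r^2e^{-1200I(r)}$ for large $r$, hence at least quadratic when $I(\infty)<\infty$.
\end{repthm}

Sultan's theorem has been extended in several ways. It was made effective by Charney and Sultan \cite{charneysultan}, and proved for arbitrary subsets of CAT(0) spaces by Cashen \cite{cashen} and of injective spaces by Sisto and Zalloum \cite{sistozalloum}. The most general results we know are those of Dru\c tu, Spriano and Zbinden \cite{dsz}. They show that Morse quasi-geodesics are strongly contracting whenever the geodesics form a navigable path system, and in particular in median spaces and in spaces with a bounded geodesic combing. We do not recover their theorem. Ours goes in another direction, since \eqref{eq:convex} allows geodesics with neighboring endpoints to drift arbitrarily far apart, and it reaches spaces in which strong contraction fails. Errors of this kind occur in \cite{kar}, and in the roughly geodesic metrics on mapping class groups constructed in \cite{durham}.

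The integral condition is necessary, and the bounds have the right form for every $\delta$.

\begin{repthm}\textbf{\ref{thm:sharp}.}
There is an absolute constant $\kappa>0$ with the following property. For every error function $\delta$ there are a proper $\delta$--convex space, all of whose asymptotic cones are CAT(0), a Morse geodesic line $Y$ in it, and $C>0$, such that for $r\ge1$
$$\rho_Y(r)\ge C^{-1}e^{\kappa I(r)}\qquad\text{and}\qquad\Div_Y(r)\le Cr^2e^{-\kappa I(r)}.$$
If $I(\infty)=\infty$, then $Y$ has subquadratic divergence and is not $(b,c)$--contracting for any $b,c$.
\end{repthm}

Condition (2) of the Main Theorem improves on what was known even when there is no error term. The corresponding test was known for $K=32$ in CAT(0) spaces \cite{charneysultan,qrt} and for $K=9$ in injective spaces \cite{sistozalloum}. (A different test, by local polygons, is given in \cite{dsz}.) In general one cannot take $K=1$, even with an additive constant. In CAT(0) spaces one can, and there we find the optimal estimate. We read $1/0$ as $\infty$.

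\begin{repthm}\textbf{\ref{thm:cat}.}
Let $K\ge1$, $L\ge0$, $(K,L)\ne(1,0)$ and $M\ge1$. Let $Y$ be a nonempty subset of a CAT(0) space, and suppose that all $(K,L)$ quasi-geodesics with endpoints on $Y$ stay within $M$ of $Y$. Then $Y$ is strongly contracting, and for an absolute constant $C$,
$$\sup\rho_Y\le C\left(M+\min\left\{\frac{M}{K-1},\frac{M^3}{L^2}\right\}\right).$$
For all such $K,L,M$ the bound is attained, up to an absolute factor, by a geodesic line.
\end{repthm}

With no assumption on the rate, the Main Theorem gives the following.

\begin{repcor}\textbf{\ref{cor:asymp}.}
In an asymptotically CAT(0) space, every Morse subset has $\rho_Y(r)\le r^{o(1)}$, and every bi-infinite Morse quasi-geodesic has divergence at least $r^{2-o(1)}$.
\end{repcor}

Section \ref{sec:back} fixes definitions and quotes the results we use. Section \ref{sec:theorems} proves Theorems \ref{thm:cat}, \ref{thm:main} and \ref{thm:sharp}, in that order. Section \ref{sec:applications} gives applications, including the same integral threshold for errors in the CAT(0) inequality itself. Section \ref{sec:future} lists what remains open.

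\section{Background}\label{sec:back}
All spaces are geodesic, and $|\alpha|$ is the length of a path $\alpha$. A \emph{$(K,L)$ quasi-geodesic} is a map $\gamma$ from an interval to $X$ with
$$|s-t|/K-L\le d(\gamma(s),\gamma(t))\le K|s-t|+L.$$
Throughout, $Y\subset X$ is nonempty, and $h(x)=d(x,Y)$ is called the \emph{height} of $x$.

\begin{defn}(Morse)
The subset $Y$ is \emph{$(K,L,M)$--stable} if $h\le M$ on every $(K,L)$ quasi-geodesic with endpoints on $Y$. It is \emph{Morse} if for all $K,L$ it is $(K,L,M)$--stable for some $M$.
\end{defn}

\begin{defn}(contraction)
Put $\pi_Y(x)=\{p\in Y: d(x,p)\le h(x)+1\}$ and
$$\rho_Y(r)=\sup\{d(p,q): d(x,y)\le h(x)\le r,\ p\in\pi_Y(x),\ q\in\pi_Y(y)\}.$$
We call $Y$ \emph{strongly contracting} if $\rho_Y$ is bounded. For $0<b\le1$ and $c>0$ we call it \emph{$(b,c)$--contracting} if $d(x,y)<b\,h(x)$ implies $d(p,q)<c$ for all $p\in\pi_Y(x)$ and $q\in\pi_Y(y)$.
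\end{defn}

The function $\rho_Y$ is nondecreasing. By the triangle inequality, if $p\in\pi_Y(x)$ and $z$ lies on a geodesic from $x$ to $p$, then
\begin{equation}\label{eq:between}
p\in\pi_Y(z)\qquad\text{and}\qquad d(z,p)-1\le h(z)\le d(z,p).
\end{equation}

\begin{thm}[{\cite[Theorem 1.4]{acgh}}]\label{thm:acgh}
A subset $Y$ of a geodesic space is Morse if and only if $\rho_Y(r)/r\to0$. Every $(b,c)$--contracting subset is Morse.
\end{thm}

When exact nearest points exist, Theorem \ref{thm:acgh} also holds with these in place of $\pi_Y$. Our upper bounds apply to them a fortiori, and our lower bounds use only exact nearest points. So the choice of convention does not affect our results.

\begin{defn}(divergence)
For a bi-infinite quasi-geodesic $\gamma$, let $\Div_\gamma(r)$ be the infimal length of a path that joins $\gamma((-\infty,0))$ to $\gamma((0,\infty))$ outside the open ball of radius $r$ about $\gamma(0)$.
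\end{defn}

In \cite{sultan} the endpoints are required to be $\gamma(\pm r)$. Our estimates hold for that definition as well.

\subsection{Asymptotic cones}
Fix a non-principal ultrafilter $\omega$. Given pointed spaces $(X_n,o_n)$ and scales $r_n\to\infty$, the \emph{ultralimit} $X_\omega$ consists of the sequences $(x_n)$ with $d(o_n,x_n)=O(r_n)$. The distance is $\lim_\omega d(x_n,y_n)/r_n$, and sequences at distance zero are identified. Subsets $Y_n\subset X_n$ have an ultralimit $Y_\omega\subset X_\omega$. If all $X_n$ equal $X$, then $X_\omega$ is an \emph{asymptotic cone} of $X$.

\begin{thm}[{\cite[Proposition 3.24]{dms}}]\label{thm:dms}
A bi-infinite quasi-geodesic is Morse if and only if, in each asymptotic cone, any two distinct points of its ultralimit are separated by a cutpoint.
\end{thm}

\subsection{CAT(0) geometry}
We use the following facts from \cite[Chapters II.1--II.3]{bh}.
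\begin{enumerate}
\item[C1:] In a CAT(0) space geodesics are unique and satisfy \eqref{eq:convex} with no error term. So they vary continuously with their endpoints, and balls are convex.
\item[C2:] Alexandrov angles $\angle_w(x,y)$ satisfy the triangle inequality, and in a CAT(0) space they are at most the comparison angles. So the angles of a triangle sum to at most $\pi$.
\item[C3:] In a CAT(0) space, if $z\in[x,y]$ and $d(x,z)=t\,d(x,y)$, then for every $w$,
$$d(w,z)^2\le(1-t)\,d(w,x)^2+t\,d(w,y)^2-t(1-t)\,d(x,y)^2.$$
\item[C4:] Ultralimits of CAT(0) spaces are CAT(0).
\end{enumerate}

Two model spaces will be needed. For $a>0$ let $W_a$ be the half-plane $\{(r,\vartheta):r\ge0\}$ with the length metric $dr^2+(r+a)^2d\vartheta^2$. It is the universal cover of the complement of an open disc of radius $a$ in the plane. Setting $a=0$ and collapsing the boundary gives the Euclidean cone $Z$ over $\R$. Both spaces are CAT(0), see \cite{abb} and \cite[II.3.14]{bh}. The boundary of $W_a$ is a geodesic line, and the nearest point projection to it is $(r,\vartheta)\mapsto(0,\vartheta)$.

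\begin{lem}\label{lem:models}
For points $x,y,z$ of the half-plane, the following hold with absolute implied constants.
\begin{enumerate}
\item[(i)] $d_{W_a}(x,y)=d_Z(x,y)+a|\vartheta_x-\vartheta_y|+O(a)$.
\item[(ii)] If $\vartheta_z$ lies between $\vartheta_x$ and $\vartheta_y$, then $d_{W_a}(z,[x,y]_{W_a})\le d_Z(z,[x,y]_Z)+O(a)$.
\end{enumerate}
\end{lem}

\begin{proof}
The shift $r\mapsto r+a$ identifies $W_a$ with the complement in $Z$ of the open $a$--ball $D$ about the cone point, with its length metric. By C1, shifting the endpoints of a $Z$--geodesic moves it by at most $a$. For points at angular distance at most $\pi$, rerouting along $\partial D$ shows that $d_{W_a}=d_Z+O(a)$. This proves the lemma if the $Z$--geodesic between the shifted points $x,y$ misses $D$, for then it is $[x,y]_{W_a}$ and $|\vartheta_x-\vartheta_y|<\pi$.

Otherwise $[x,y]_Z$ passes within $2a$ of the cone point. It is then $O(a)$--close, in Hausdorff distance and in length, to the union of the radial segments below $x$ and $y$. The geodesic $[x,y]_{W_a}$ consists of two segments tangent to $\partial D$ and an arc of $\partial D$. A point of the tangent segment from $x$ at distance $s$ from the cone point has angular distance at most $\arcsin(a/s)$ from $x$, so it is within $2a$ of the radial segment. Hence $[x,y]_{W_a}$ is $O(a)$--close, in the same two senses, to the path that descends radially from $x$, follows the boundary, and climbs radially to $y$. This gives (i). For (ii), let $z'$ be a point of the radial segments nearest to $z$ in $Z$. If its angular distance from $z$ is at most $\pi$, use (i). If not, then $d_Z(z,z')\ge r_z$, and $z$ is within $r_z$ of the boundary part of the path.
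\end{proof}

\subsection{Error functions}
An error function is nondecreasing and subadditive, and $\delta(t)/t$ is nonincreasing. Moreover $I(r)=o(\log r)$. Every locally bounded sublinear function is bounded above by an error function.

A space is \emph{$\delta$--CAT(0)} if every geodesic triangle with sides of length at most $\ell$ satisfies the CAT(0) inequality up to an additive error $\delta(\ell)$. Such a space is $2\delta$--convex for any choice of geodesics, as one sees by comparing both $\sigma_{xy}$ and $\sigma_{x'y'}$ with $\sigma_{xy'}$. A geodesic space is \emph{asymptotically CAT(0)} if all its asymptotic cones are CAT(0). By \cite[Theorem A]{kar}, this holds if and only if it is $\delta$--CAT(0) for some error function $\delta$. Injective spaces satisfy \eqref{eq:convex} without error by \cite[Proposition 3.8]{lang}.

\section{Proof of Theorems}\label{sec:theorems}
We begin with CAT(0) spaces, where angles are available. The idea is to wrap a polygon around a neighborhood of $Y$, as in the gift wrapping construction of a convex hull. The CAT(0) condition bounds the total turning of the polygon, while stability forces a definite turn at each vertex.

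\begin{thm}\label{thm:cat}
Let $K\ge1$, $L\ge0$, $(K,L)\ne(1,0)$ and $M\ge1$, and put $m=\min\{1/(K-1),M^2/L^2\}$. Every $(K,L,M)$--stable subset $Y$ of a CAT(0) space satisfies $\sup\rho_Y\le CM(1+m)$, where $C$ is absolute. Conversely, some $(K,L,M)$--stable geodesic line $Y$ in a CAT(0) space has $\sup\rho_Y\ge C^{-1}M(1+m)$.
\end{thm}

\begin{proof}
Put
$$H=2M,\qquad\theta=\min\left\{\frac12,\ \max\left\{\sqrt{\frac{K-1}{2K}},\frac{L}{50H}\right\}\right\},\qquad\ell=\frac{4H}{\theta}.$$
Note that $\theta^{-2}=O(1+m)$.

\smallskip\noindent\textbf{Claim 1:} \emph{If $h(u),h(v)\le H\le h(w)$, $\ell\le d(w,u)\le2\ell$ and $\ell\le d(w,v)$, then $\angle_w(u,v)<\pi-\theta$.}

Suppose not, and choose $p\in\pi_Y(u)$ and $q\in\pi_Y(v)$. Since $d(u,p),d(v,q)\le2H$, the angles $\angle_w(u,p)$ and $\angle_w(v,q)$ are at most $\arcsin(2H/\ell)\le\theta$. So $\angle_w(p,q)\ge\pi-3\theta$. By C2, points of $[w,p]$ and $[w,q]$ at distances $s$ and $t$ from $w$ are at distance at least
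$$\sqrt{s^2+t^2+2st\cos3\theta}\ \ge\ \max\left\{(s+t)\cos\tfrac{3\theta}2,\ t+s\cos3\theta\right\}.$$
If $\theta^2\le(K-1)/(2K)$, the first term is at least $(s+t)/K$. Otherwise $\theta\le L/(50H)$. As $s\le2\ell+2H\le9H/\theta$, the second term is then at least $s+t-\frac92\theta^2s\ge s+t-L$. In both cases $[p,w]\cup[w,q]$ is a $(K,L)$ quasi-geodesic. This contradicts $h(w)>M$.

\smallskip\noindent\textbf{Claim 2:} \emph{Suppose that $h(z)>H=h(u)=h(v)$, and that $h>H$ on $[z,u)$ and on $[z,v)$. Then $d(u,v)\le D_0:=32H/\theta^2$.}

We construct pairs $(u_i,z_i)$ with $z_i\in[z,v)$, $h(u_i)=H$, and $h\ge H$ on $[u_i,z_i]$, starting from $(u_0,z_0)=(u,z)$. If $d(u_i,v)\le\ell$, stop. Otherwise let $z_{i+1}$ be the first point of $[z_i,v]$ for which $[u_i,z_{i+1}]$ contains a point $u_{i+1}$ with
$$d(u_i,u_{i+1})\ge\ell\qquad\text{and}\qquad h(u_{i+1})\le H.$$
It exists because the condition is closed and holds at $v$. If $z_{i+1}=v$, take $u_{i+1}=v$ and stop after this step.

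Every point of $[u_i,z_{i+1}]$ at distance at least $\ell$ from $u_i$ has height at least $H$. If $z_{i+1}=z_i$, this holds by assumption. If not, it follows from the choice of $z_{i+1}$ and continuity for points at distance more than $\ell$, and the point at distance $\ell$ is a limit of these or is $z_{i+1}$ itself. So $h(u_{i+1})=H$. Unless $z_{i+1}=v$, the point $u_{i+1}$ is interior to $[u_i,z_{i+1}]$ and the construction continues. Moreover $d(u_i,u_{i+1})\le2\ell$, since otherwise the point of $[u_i,u_{i+1}]$ at distance $\ell$ from $u_i$ would violate Claim 1.

Put $\phi_i=\pi-\angle_{z_i}(u_i,v)$, or $\phi_i=0$ if $z_i=v$, and put $\tau_i=\angle_{u_i}(z_i,z_{i+1})$. If $z_{i+1}\ne z_i$, the triangle $u_iz_iz_{i+1}$ has angles $\tau_i$, $\pi-\phi_i$, and at least $\phi_{i+1}$. Thus
$$\tau_i\le\phi_i-\phi_{i+1},$$
and this is also true if $z_{i+1}=z_i$. Hence $\sum\tau_i\le\pi$. For $i\ge1$ the point $u_i$ is interior to $[u_{i-1},z_i]$, so $\angle_{u_i}(u_{i-1},u_{i+1})\ge\pi-\tau_i$, and Claim 1 gives $\tau_i>\theta$. There are therefore at most $1+\pi/\theta$ steps, and $d(u,v)\le2\ell(1+\pi/\theta)+\ell\le D_0$.

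\smallskip\noindent\textbf{The upper bound.} Let $z\in X$, and let $v$ be the first point of height at most $H$ on some geodesic issuing from $z$. Then $d(v,p)\le D_0+H+1$ for all $p\in\pi_Y(z)$. This is clear if $v=z$. Otherwise apply Claim 2 with $u$ the first such point on $[z,p]$, and use \eqref{eq:between}.

Now let $d(x,y)\le h(x)$, $p\in\pi_Y(x)$ and $q\in\pi_Y(y)$. Let $v$ be the first point of height at most $H$ on $[y,p]$, and $v'$ the first such point on $[x,v]$. Convexity of balls gives $d(x,v)\le h(x)+1$, while $d(x,v')\ge h(x)-H$. So $d(v,v')\le H+1$, and
$$d(p,q)\le d(p,v')+d(v',v)+d(v,q)\le2D_0+3H+3=O(M(1+m)).$$

\smallskip\noindent\textbf{The lower bound.} Let $c=10^{-7}$. If $m\le1/c$, take a boundary line of the flat strip of width $M$, for which $\rho_Y(M)\ge M$. Otherwise let $Y$ be the boundary of $W_a$ with $a=cMm$. The points $(a,0)$ and $(a,\frac12)$ show that $\rho_Y(a)\ge a/2$. It remains to prove stability.

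Let $\gamma$ be a $(K,L)$ quasi-geodesic with endpoints on $Y$, and suppose that $S=\sup h\circ\gamma$ exceeds $M$. Put $Q=\sqrt{(a+S)^2-a^2}$. Then
$$S\le Q\le S\sqrt{3cm},\qquad K-1\le1/m\le1,\qquad L\le S/\sqrt m\le Q.$$
Choose $w=\gamma(t_0)$ with $h(w)>S/2$. Let $x$ and $y$ be $\gamma(t_0-6Q)$ and $\gamma(t_0+6Q)$, each replaced by the corresponding endpoint of $\gamma$ if it is undefined. The sum $P=d(x,w)+d(w,y)$ satisfies $P\le26Q$ and $P-d(x,y)\le24Q/m+3L$. By C3 with $t=d(x,w)/P$, some $z\in[x,y]$ has
$$d(w,z)^2\le\tfrac14\big(P^2-d(x,y)^2\big)\le13Q\left(\frac{24Q}m+3L\right)\le(936c+39\sqrt{3c})S^2\le\frac{S^2}{16}.$$
In particular $z\notin Y$. If $z$ is not an endpoint, follow $[x,y]$ from $z$ in a direction in which $h$ does not decrease. This is a straight segment moving away from the disc. In either case we find an endpoint, say $y$, with $y\notin Y$ and $(a+h(y))^2\ge a^2+d(z,y)^2$. So $d(z,y)\le Q$. But $y\notin Y$ forces $y=\gamma(t_0+6Q)$, and then $d(w,y)\ge6Q/K-L\ge2Q$, a contradiction.
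\end{proof}

We turn to the Main Theorem. The first two lemmas show that one constant $K>1$ detects the Morse property. Shortcutting a path to a quasi-geodesic is a familiar device, see \cite{dms,acgh}. The point here is that nothing is lost in the multiplicative constant.

\begin{lem}\label{lem:detour}
Let $Y$ be a $(K,0,M)$--stable subset of a geodesic space, and put $\Lambda=K^2$. Every rectifiable path $\alpha$ from $u$ to $v$ on which $h>M$ satisfies
\begin{equation}\label{eq:detour}
|\alpha|\ge\Lambda\big(d(u,v)-2h(u)-2h(v)\big).
\end{equation}
\end{lem}

\begin{proof}
Let $p,q\in Y$ and $e=d(p,u)+d(v,q)$. Parameterize $\beta=[p,u]\cup\alpha\cup[v,q]$ by arc length on $[0,\ell]$. For a closed set $F\subset[0,\ell]$ containing $0$ and $\ell$, form $\beta_F$ by replacing $\beta$ with a geodesic on each complementary interval of $F$. Let $G(F)$ be the total length of these geodesics, and define the cost of $F$ to be $|\beta_F|+(\Lambda-1)G(F)$.

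The length $|\beta_F|$ is the supremum of the sums $\sum d(\beta(t_i),\beta(t_{i+1}))$ over finite increasing sequences in $F$, so it is lower semicontinuous in the Hausdorff topology. So is $G$, since any finitely many complementary intervals of a limit are limits of distinct complementary intervals. By compactness some $F$ has least cost.

Given $s<t$, let $s'\le s$ and $t'\ge t$ be the nearest points of $F$. Removing $(s',t')$ from $F$ does not lower the cost, so
$$\Lambda\,d(\beta(s'),\beta_F(s))+\big|\beta_F|_{[s,t]}\big|+\Lambda\,d(\beta_F(t),\beta(t'))\le\Lambda\,d(\beta(s'),\beta(t')).$$
Hence $\big|\beta_F|_{[s,t]}\big|\le\Lambda\,d(\beta_F(s),\beta_F(t))$. Traversed at speed $K$, the path $\beta_F$ is thus a $(K,0)$ quasi-geodesic, and $h\le M$ on $\beta(F)$. So the parameters of $\alpha$ lie in a single complementary interval, and the cost of $F$ is at least $\Lambda(d(u,v)-e)$. It is at most the cost of $[0,\ell]$, which is $|\alpha|+e$. Now let $e\to h(u)+h(v)$.
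\end{proof}

\begin{lem}\label{lem:sublinear}
Given $\delta$, $K>1$, $M$ and $\epsilon>0$, there is $r_0$ such that every $(K,0,M)$--stable subset $Y$ of a $\delta$--convex space has $\rho_Y(r)\le\epsilon r$ for all $r\ge r_0$.
\end{lem}

\begin{proof}
Otherwise there are such subsets $Y_n\subset X_n$ and $r_n\to\infty$ with $\rho_{Y_n}(r_n)>\epsilon r_n$. Form the ultralimit $X_\omega$ at the scales $r_n$, based at points that witness this, and write $h$ for the distance to $Y_\omega$. This function is the limit of the rescaled heights, and every point has a nearest point in $Y_\omega$, namely a limit of projections. We obtain $x_0,y_0\in X_\omega$ with $d(x_0,y_0)\le h(x_0)$, and nearest points $p_0\ne q_0$ to them.

As $\delta$ is sublinear, the geodesics $\sigma$ pass to $X_\omega$ and satisfy \eqref{eq:convex} there without error. Also \eqref{eq:detour} holds for every rectifiable path $\alpha$ in $U=\{h>0\}$. To see this, subdivide $\alpha$ into arcs shorter than the minimum of $h$ on $\alpha$, represent the division points in $X_n$, and join them by geodesics. For $\omega$--almost every $n$, Lemma \ref{lem:detour} applies to the resulting path.

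\emph{Nearest points are unique and depend on the point in a Lipschitz way.} Let $p,q$ be nearest points to $x,y$, and let $e>d(x,y)$. If $h(x)\le4e$, then $d(p,q)\le10e$. Otherwise take $u$ on $\sigma_{px}$ and $v$ on $\sigma_{qy}$ at height $3e$. Both are within $h(x)-e$ of $x$. Comparing $\sigma_{uv}$ with the constant path $\sigma_{xx}$ shows that $\sigma_{uv}$ lies in $U$. So \eqref{eq:detour} gives $d(u,v)\ge\Lambda(d(u,v)-12e)$. In both cases $d(p,q)\le18\Lambda e/(\Lambda-1)$. We therefore have a Lipschitz nearest point map $P:X_\omega\to Y_\omega$.

\emph{The map $P$ is constant on every rectifiable path $\alpha:[0,1]\to U$.} For $0<t\le1$ put
$$\alpha_t(s)=\sigma_{P\alpha(s),\,\alpha(s)}(t).$$
This point has height $t\,h(\alpha(s))$, so $\alpha_t$ lies in $U$, and $|\alpha_t|\le|P\alpha|+t|\alpha|$ by convexity. Applying \eqref{eq:detour} and letting $t\to0$ gives $|P\alpha|\ge\Lambda\,d(P\alpha(0),P\alpha(1))$. The same holds for every subpath. Summing over partitions, we get $|P\alpha|\ge\Lambda|P\alpha|$. Since $|P\alpha|$ is finite and $\Lambda>1$, it is zero.

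A geodesic from $x_0$ to $y_0$ lies in $U$, except perhaps for the point $y_0$. So $p_0=P(x_0)=P(y_0)=q_0$, a contradiction.
\end{proof}

Next we pass from a sublinear bound to the sharp one. As in \cite{kl,sultan}, we slide a configuration down geodesics to a smaller scale. Sliding in one step would incur the error of the large scale. So we halve repeatedly, and each halving also halves all earlier errors. Given $o,x\in X$, define
$$x_o^0=x,\qquad x_o^{j+1}=\sigma_{o,\,x_o^j}(1/2).$$
The point $x_o^j$ lies on a geodesic from $o$ to $x$, at distance $2^{-j}d(o,x)$ from $o$.

\begin{lem}\label{lem:halve}
In a $\delta$--convex space, suppose that $d(p,x),d(q,y)\le T$ and $d(p,q)\le2^{-j}T$. Then
$$d(x_p^j,y_q^j)\le d(p,q)+2^{-j}\left(d(x,y)+9T\int_{2^{-j}T}^T\frac{\delta(t)}{t^2}\,dt\right).$$
\end{lem}

\begin{proof}
Write $t_i=2^{-i}T$ and $d_i=d(x_p^i,y_q^i)$. For $i<j$, inequality \eqref{eq:convex} gives $d_{i+1}\le\frac12d(p,q)+\frac12d_i+\delta(3t_i)$. Since $\delta(3t_i)\le3\delta(t_i)$, it follows that
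$$d_j\le d(p,q)+2^{-j}\Big(d_0+6T\sum_{i<j}\delta(t_i)/t_i\Big).$$
As $\delta(t)/t$ is nonincreasing, $\int_{t_i/2}^{t_i}\delta(t)t^{-2}dt\ge(\log2)\,\delta(t_i)/t_i$. Finally $6/\log2<9$.
\end{proof}

The next lemma says that $\rho_Y$ grows by a bounded factor over any range of scales, however long, on which $I$ grows little.

\begin{lem}\label{lem:block}
Let $Y$ be a subset of a $\delta$--convex space and let $1\le a\le R$. Suppose that $\rho_Y(t)\le t/5000$ for all $t\ge a$, and that $I(4R)-I(a)\le1/100$. Then $\rho_Y(R)\le325\,\rho_Y(30a)$.
\end{lem}

\begin{proof}
Put $\mu=\rho_Y(30a)$, so that $\mu\le a/160$. In both steps we take $p\in\pi_Y(x)$ and $q\in\pi_Y(y)$, and write $A=h(x)$ and $D=d(p,q)$.

\smallskip\noindent\textbf{Step 1:} \emph{If $A\le2R$ and $d(x,y)\le A/2$, then $D\le\mu$.}

Let $s=10\max\{a,D\}$. We first show that $D\le\rho_Y(3s)$. This is clear if $A\le2s$. Otherwise choose $j$ so that $A'=2^{-j}A$ lies in $[s,2s)$. By \eqref{eq:between}, we have $p\in\pi_Y(x_p^j)$, $q\in\pi_Y(y_q^j)$, and $0.9A'\le h(x_p^j)\le3s$. Lemma \ref{lem:halve} with $T=2A$ gives
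$$d(x_p^j,y_q^j)\le(0.1+0.5+0.18)A'\le h(x_p^j).$$
So $D\le\rho_Y(3s)$ in this case too. If $D>a$, this would give $D\le\rho_Y(30D)<D$. Hence $s=10a$ and $D\le\mu$.

\smallskip\noindent\textbf{Step 2:} \emph{If $a\le A\le R$, $d(x,y)\le A$ and $B:=h(y)\ge a$, then $D\le324\mu$.}

Let $E=d(p,y)$, so that $B\le E\le2B+D$. We claim that there is a point $w$ on a geodesic from $y$ to $x$ such that $d(y,w)\le20E$ and all of $\pi_Y(w)$ lies within $\mu$ of $p$. If $A\le20E$, take $w=x$ and use Step 1. Otherwise choose $j$ so that $A'=2^{-j}A$ lies in $[10E,20E)$, and take $w=x_y^j$. Lemma \ref{lem:halve}, for the pairs $(p,x)$ and $(y,x)$ with $T=2A$, gives
$$d(x_p^j,w)\le E+0.18A'\le0.28A'\le h(x_p^j)/2.$$
Since $p\in\pi_Y(x_p^j)$, the claim follows from Step 1.

On a geodesic from $y$ to $w$, the point at distance $t$ from $y$ is within $A-t$ of $x$. Its height is therefore at most $2R$ and at least $\max\{t,B-t\}\ge B/2$. Cut this geodesic into at most $80E/B+1$ pieces of length at most $B/4$, and apply Step 1 to each. We obtain
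$$D\le\left(\frac{80E}B+2\right)\mu\le162\mu+\frac{80\mu}aD\le162\mu+\frac D2.$$

\smallskip
Finally let $d(x,y)\le A\le R$ be arbitrary. If $A\le a$, then $D\le\mu$. The only case left is $h(y)<a<A$. Choose $z$ of height $a$ on a geodesic from $x$ to $y$. Then $d(z,y)\le A-d(x,z)\le h(z)$, so the projections of $z$ and $y$ are within $\rho_Y(a)\le\mu$ of each other. Step 2 applies to $x$ and $z$, and so $D\le325\mu$.
\end{proof}

\begin{thm}\label{thm:main}
Let $X$ be a $\delta$--convex space, $Y\subset X$ a nonempty subset, and $K>1$. The following are equivalent:
\begin{enumerate}
\item $Y$ is Morse,
\item $Y$ is $(K,0,M)$--stable for some $M$,
\item for some $C$, we have $\rho_Y(r)\le Ce^{1200I(r)}$ for all $r\ge1$.
\end{enumerate}
Here $C$ can be taken to depend only on $\delta$, $K$ and $M$. If $I(\infty)<\infty$, these are also equivalent to each of:
\begin{enumerate}
\setcounter{enumi}{3}
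\item $Y$ is strongly contracting,
\item $Y$ is $(b,c)$--contracting for some $b,c$.
\end{enumerate}
If $Y$ is a bi-infinite quasi-geodesic $\gamma$, then \textup{(1)--(3)} are equivalent to the cutpoint condition of Theorem \ref{thm:dms}, and they imply that $\Div_\gamma(r)$ is at least a positive constant times $r^2e^{-1200I(r)}$ for large $r$.
\end{thm}

\begin{proof}
$(1)\implies(2)$ is trivial. $(3)\implies(1)$ follows from Theorem \ref{thm:acgh}, because $I(r)=o(\log r)$.

$(2)\implies(3)$: By Lemma \ref{lem:sublinear} there is $r_0\ge30$, depending only on $\delta,K,M$, such that $\rho_Y(t)\le t/5000$ and $\delta(t)\le t/1000$ for $t\ge r_0/30$. If $r_0\le s\le s'$ and $I(s')-I(s)\le1/200$, then
$$I(4s')-I(s/30)\le\frac1{200}+\frac{\log120}{1000}\le\frac1{100}.$$
So Lemma \ref{lem:block} gives $\rho_Y(s')\le325\rho_Y(s)$. For $r\ge r_0$, the interval $[r_0,r]$ divides into at most $1+200I(r)$ such intervals $[s,s']$. As $\log325<6$, we get
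$$\rho_Y(r)\le325^{1+200I(r)}\rho_Y(r_0)\le r_0e^{1200I(r)}.$$
For $1\le r\le r_0$ the same bound holds by monotonicity.

If $I(\infty)<\infty$, then $(3)\implies(4)\implies(5)$ is immediate, and $(5)\implies(1)$ is part of Theorem \ref{thm:acgh}. The statement about cutpoints is Theorem \ref{thm:dms}.

It remains to bound the divergence. Write $\Phi(r)=r_0e^{1200I(r)}$. Then $\Phi(r)/r$ is eventually decreasing, and $\Phi(r^2)=o(r)$. Let $r$ be large and let $\alpha$ be a path as in the definition of $\Div_\gamma(r)$. We may assume that $|\alpha|\le r^2$. Starting from its initial point $x_0$, obtain $x_{i+1}$ from $x_i$ by traveling a length $\max\{h(x_i),1\}$ along $\alpha$, until a last and possibly shorter step reaches the terminal point $x_n$. Choose $p_i=\gamma(t_i)\in\pi_Y(x_i)$, with $p_0=x_0$ and $t_0<0<t_n$. Then
$$d(p_i,p_{i+1})\le\Phi(\max\{h(x_i),1\})\le\Phi(r^2)=o(r),$$
where for $h(x_i)\le1$ we use the trivial bound $6\le r_0$. Since $\gamma$ is a quasi-geodesic and the $t_i$ change sign, some $p_k$ with $k<n$ is within $r/8$ of $\gamma(0)$. Let $j$ be least such that $p_j,\dots,p_k$ are all within $r/2$ of $\gamma(0)$. Then $j\ge1$, so $d(p_j,p_k)\ge r/4$. Also $h(x_i)\ge r/3$ for $j\le i\le k$. Therefore
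$$\frac r4\le\sum_{j\le i<k}\Phi(h(x_i))\le\frac{\Phi(r/3)}{r/3}\sum_{j\le i<k}h(x_i)\le\frac{3\Phi(r)}r|\alpha|,$$
and $|\alpha|\ge r^2/(12\Phi(r))$.
\end{proof}

\begin{rem}\label{rem:K}
In contrast with Theorem \ref{thm:cat}, the pair $(K,0)$ cannot be replaced by $(1,L)$. The plane with the $\ell^1$ norm is injective. A coordinate axis in it is $(1,L,3L/2)$--stable for every $L$, but is not Morse.
\end{rem}

We now show that the estimate is sharp. The example resembles the cone $Z$, except that its unit of angle changes slowly with the radius. To keep control of geodesics we define the metric by a Crofton formula, as in Busemann's construction of projective metrics.

\begin{thm}\label{thm:sharp}
There is an absolute constant $\kappa>0$ with the following property. For every error function $\delta$ there are a proper, $\delta$--convex, asymptotically CAT(0) space $X$, a Morse geodesic line $Y\subset X$, and $C>0$, such that for $r\ge1$
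$$\rho_Y(r)\ge C^{-1}e^{\kappa I(r)}\qquad\text{and}\qquad\Div_Y(r)\le Cr^2e^{-\kappa I(r)}.$$
If $I(\infty)=\infty$, then $Y$ has subquadratic divergence and is not $(b,c)$--contracting for any $b,c$.
\end{thm}

\begin{proof}
The constant $\kappa\le1/4$ is fixed in Step 3. All implied constants are absolute.

\smallskip\noindent\textbf{Step 1: The space.} Choose $r_1\ge1$ with $\delta'\le1$ on $[r_1,\infty)$. Put $\lambda(r)=1$ for $r\le r_1$, and
$$\lambda(r)=\exp\left(\kappa\int_{r_1}^r\frac{\delta'(t)}t\,dt\right)\qquad\text{for }r\ge r_1.$$
Integration by parts shows that $\lambda(r)e^{-\kappa I(r)}$ is bounded away from $0$ and $\infty$ for $r\ge1$. The function $\lambda$ is locally Lipschitz, and $\nu=r\lambda'/\lambda$ satisfies $0\le\nu\le\kappa\min\{1,\delta'\}$ almost everywhere. So $r/\lambda(r)$ increases strictly to infinity, and for $r\le R$,
\begin{equation}\label{eq:slow}
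r\left(\frac{\lambda(R)}{\lambda(r)}-1\right)=\frac r{\lambda(r)}\int_r^R\lambda'\le\int_r^R\nu\le\kappa\min\{R-r,\ \delta(R-r)\}.
\end{equation}
Taking $r=1$, we see that $\lambda(R)\le2\delta(R)$ for all $R$, and $\lambda(R)\le R$ for $R\ge1$.

Let $\chi(v)=\cos v$ for $|v|\le\pi/2$ and $\chi(v)=0$ otherwise. For $x=(r,\theta)$ in $X=[0,\infty)\times\R$, define a function on $\R$ by
$$g_x(\varphi)=\frac r{\lambda(r)}\,\chi\left(\frac{\varphi-\theta}{\lambda(r)}\right),$$
and set
$$d(x,y)=\tfrac12\|g_x-g_y\|_{L^1}+\kappa|\theta_x-\theta_y|.$$
Since $\frac12\|g_x\|_{L^1}=r_x$, we have $d(x,y)\ge|r_x-r_y|+\kappa|\theta_x-\theta_y|$. So $d$ is a proper metric inducing the usual topology. Let $Y=\{r=0\}$, which is a geodesic line.

\smallskip\noindent\textbf{Step 2: Geodesics.} A path is a geodesic, up to parameterization, if $\theta_z$ and each of the values $g_z(\varphi)$ vary monotonically as $z$ runs along it. Along a locally Lipschitz curve $\theta=\theta(r)$, at almost every point where $g_z(\varphi)>0$, we have
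$$\frac d{dr}g_z(\varphi)=\frac{N(v)}\lambda,\qquad N(v)=(1-\nu)\cos v+(\nu v+k)\sin v,\qquad v=\frac{\varphi-\theta}\lambda,\quad k=\frac{r\theta'}\lambda.$$
Now $N(0)>0$, and the odd function $(1-\nu)\cot v+\nu v$ decreases strictly from $\infty$ to $\nu\pi/2$ on $(0,\pi/2)$. So if $|k|\le\nu\pi/2$, then $N>0$ on $(-\pi/2,\pi/2)$. Otherwise $N$ has exactly one zero there, with the sign of $k$ to its right and the opposite sign to its left.

Given $x\ne y$, write $\lambda_x=\lambda(r_x)$ and $\lambda_y=\lambda(r_y)$, and define $\sigma_{xy}$ by the first case that applies.

(a) \emph{Either $r_xr_y=0$, or $|\theta_x-\theta_y|\ge\frac\pi2(\lambda_x+\lambda_y)$.} Descend from $x$ to $Y$ with $\theta$ constant, follow $Y$, and climb to $y$. This is a geodesic, since $g_z$ increases with $r$ for fixed $\theta$, and $g_xg_y=0$.

(b) \emph{$|\theta_x-\theta_y|\le\frac\pi2|\lambda_x-\lambda_y|$.} Then $x$ and $y$ lie on a curve $\theta=\varphi_0+\psi\lambda(r)$, with constants $\varphi_0$ and $|\psi|\le\pi/2$. Follow this curve. It is a geodesic, since $k=\nu\psi$.

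(c) In the remaining case the supports of $g_x$ and $g_y$ overlap and neither contains the other. So $g_x(\varphi_0)=g_y(\varphi_0)=\tau>0$ for some $\varphi_0$. Follow the curve $\{z:g_z(\varphi_0)=\tau\}$, which is parameterized by $\psi\in(-\pi/2,\pi/2)$ through
$$\frac r{\lambda(r)}\cos\psi=\tau,\qquad\theta=\varphi_0+\psi\lambda(r).$$
Here $\theta$ increases with $\psi$. On each of the halves $\psi>0$ and $\psi<0$, the zero of $N$ corresponds to $\varphi=\varphi_0$. Hence $g_z(\varphi)$ is nondecreasing in $\theta$ for $\varphi>\varphi_0$ and nonincreasing for $\varphi<\varphi_0$. So the curve is a geodesic.

\smallskip\noindent\textbf{Step 3: Convexity.} Let $S\subset X$ have diameter at most $2\ell$. We construct a map $F$ from $S$ to a CAT(0) space such that
\begin{enumerate}
\item[(i)] $F$ changes distances by $O(\kappa\delta(\ell))$, and
\item[(ii)] if $\sigma_{xy}$ lies in $S$, then its image lies within $O(\kappa\delta(\ell))$ of $[Fx,Fy]$.
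\end{enumerate}
Let $R=\sup_Sr$ and $\lambda_0=\lambda(R)$, and put $F(r,\theta)=(r,\theta/\lambda_0)$. At first we regard $F$ as a map to $Z$. By \eqref{eq:slow}, on $S$ we have
$$r\big(\lambda_0/\lambda(r)-1\big)\le e:=2\kappa\min\{\ell,\delta(\ell)\}.$$

Define $g_x^0$ like $g_x$, with $\lambda_0$ in place of $\lambda(r)$. Then $\frac12\|g^0_x-g^0_y\|_{L^1}=d_Z(Fx,Fy)$. Indeed both sides are $r_x+r_y$ if the angle between $Fx$ and $Fy$ is at least $\pi$, and otherwise this is Crofton's formula in the plane. The derivative of $g_x$ with respect to $\log\lambda$ has $L^1$ norm $r\int|\chi+v\chi'|\le4r$. So $\|g_x-g_x^0\|_{L^1}\le4e$, and
\begin{equation}\label{eq:model}
\big|\,d(x,y)-d_Z(Fx,Fy)-\kappa|\theta_x-\theta_y|\,\big|\le4e\qquad\text{for }x,y\in S.
\end{equation}

Next let $\sigma_{xy}$ lie in $S$. We move each point of $F\circ\sigma_{xy}$ by at most $3e$ to obtain a geodesic of $Z$. In cases (b) and (c), move $Fz$ to $(r\lambda_0/\lambda(r),\ \varphi_0/\lambda_0+\psi)$. These points run monotonically along a ray in case (b), and along a straight line in case (c). In case (a) nothing is needed if $r_xr_y=0$. Otherwise rotate the two radial segments away from each other through the angles $\frac\pi2(1-\lambda_x/\lambda_0)$ and $\frac\pi2(1-\lambda_y/\lambda_0)$, after which the angle between them is at least $\pi$. By C1, in every case $F\circ\sigma_{xy}$ lies within $6e$ of $[Fx,Fy]_Z$.

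It remains to absorb the term $\kappa|\theta_x-\theta_y|$ in \eqref{eq:model}. Suppose first that $R>10\ell$. Then $F(S)$ has diameter at most $4\ell$ and lies in $\{r\ge4R/5\}$, so it subtends an angle $O(\ell/R)$. Hence $|\theta_x-\theta_y|=O(\delta(R)\ell/R)=O(\delta(\ell))$ on $S$, and (i) and (ii) hold with target $Z$. Suppose next that $R\le10\ell$, and put $a=\kappa\lambda_0=O(\kappa\delta(\ell))$. Since $\theta$ is monotone along $\sigma_{xy}$, Lemma \ref{lem:models} gives (i) and (ii) with target $W_a$.

By (i) and (ii), the point $F\sigma_{xy}(t)$ is within $O(\kappa\delta(\ell))$ of the point with parameter $t$ on $[Fx,Fy]$. Take $S=\sigma_{xy}\cup\sigma_{x'y'}$ and $\ell=\diam\{x,y,x',y'\}$. Then C1 yields \eqref{eq:convex} with error $O(\kappa\delta(\ell))$. So $X$ is $\delta$--convex once $\kappa$ is a small enough absolute constant. By (i), every ball in an asymptotic cone of $X$ embeds isometrically in an ultralimit of CAT(0) spaces. The cones are geodesic, so by C4 they are CAT(0).

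\smallskip\noindent\textbf{Step 4: The line $Y$.} We have $d((r,\theta),(0,\theta'))=r+\kappa|\theta-\theta'|$. So $(r,\theta)$ has height $r$ and nearest point $(0,\theta)$. If $d(x,y)\le r_x$, then either $\theta_x=\theta_y$ or the supports of $g_x$ and $g_y$ overlap. Thus $\rho_Y(r)\le2+\kappa\pi\lambda(2r)=o(r)$, and $Y$ is Morse.

The curve $\theta\mapsto(r,\theta)$ has speed $r/\lambda(r)+\kappa$, which is less than $2r/\lambda(r)$ for $r\ge1$. So for $0<b\le1$ the points $(r,0)$ and $(r,b\lambda(r)/2)$ are less than $br$ apart, while their nearest points are $\kappa b\lambda(r)/2$ apart. This gives the lower bound for $\rho_Y$, and excludes $(b,c)$--contraction when $\lambda$ is unbounded. Finally, consider the path that climbs from $(0,-r/\kappa)$ to height $r$, crosses at that height, and descends to $(0,r/\kappa)$. It avoids the open $r$--ball about $(0,0)$, and its length is $4r+2r^2/(\kappa\lambda(r))\le(4+2/\kappa)r^2/\lambda(r)$.
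\end{proof}

\section{Applications of Theorem \ref{thm:main}}\label{sec:applications}
Asymptotically CAT(0) spaces are $\delta$--convex for some $\delta$, and $I(r)=o(\log r)$. So we obtain the following at once.

\begin{cor}\label{cor:asymp}
In an asymptotically CAT(0) space, every Morse subset has $\rho_Y(r)\le r^{o(1)}$, and every bi-infinite Morse quasi-geodesic has divergence at least $r^{2-o(1)}$.
\end{cor}

The second conclusion is invariant under quasi-isometry, so it holds in the Cayley graphs of all asymptotically CAT(0) groups. It extends the quadratic bound of \cite{kl,bd} for CAT(0) spaces. By Theorem \ref{thm:sharp}, neither $o(1)$ in the corollary can be removed.

Sisto and Zalloum \cite{sistozalloum} showed that a geodesic space has the Morse local-to-global property if its Morse quasi-geodesics are strongly contracting with constants controlled by the Morse gauge. The constant in Theorem \ref{thm:main} is so controlled.

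\begin{cor}
If $I(\infty)<\infty$, then every $\delta$--convex space has the Morse local-to-global property.
\end{cor}

Finally we return to Sultan's observation about the rough CAT(0) spaces of \cite{bf}, where the error in the CAT(0) inequality is bounded. For reasonably regular $\delta$, the same integral decides how far that observation extends. For example, an error comparable to $t/(\log t)^\beta$ is admissible exactly when $\beta>1$.

\begin{cor}\label{cor:deltacat}
Let $\delta$ be an error function such that $\delta(t)/t^{3/4}$ is eventually nondecreasing. Then Morse geodesics are strongly contracting in all $\delta$--CAT(0) spaces if and only if $I(\infty)<\infty$.
\end{cor}

\begin{proof}
Sufficiency follows from Theorem \ref{thm:main}. Suppose that $I(\infty)=\infty$. Let $d_0$ be the metric of $W_1$ and $Y$ its boundary. A ball disjoint from $Y$ projects to an interval of length at most $\pi$, so $Y$ is Morse. For small $\kappa>0$ consider the spiral $\alpha(r)=(r,\kappa I(1+r))$. Its speed is $\sqrt{1+\epsilon(r)^2}$, where $\epsilon(r)=\kappa\delta(1+r)/(1+r)\le1$ is nonincreasing. We shorten the spiral to unit speed by setting
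$$d(x,y)=\min\Big\{d_0(x,y),\ \inf_{s,t\ge0}\big(d_0(x,\alpha(s))+|s-t|+d_0(\alpha(t),y)\big)\Big\}.$$
Since $d_0(\alpha(s),\alpha(t))\ge|s-t|$, this is a length metric. It is bi-Lipschitz to $d_0$, hence proper and geodesic. Both coordinates are still $1$--Lipschitz, so $Y$ is still a Morse geodesic. The point $\alpha(r)$ has the two nearest points $(0,0)$ and $(0,\kappa I(1+r))$. So $Y$ is not $(b,c)$--contracting for any $b,c$.

We check that $d$ is $\delta$--CAT(0), by a square root estimate of the kind used in \cite{kar,durham}. Consider a $d$--geodesic triangle with sides at most $\ell$. For pairs of its points we have $d\le2\ell$, and so
$$0\le d_0-d\le\eta:=\int_0^{2\ell}\epsilon(r)^2\,dr\le2\ell,\qquad 0\le d_0^2-d^2\le6\ell\eta.$$
Let $w$ be the point with parameter $t$ on the side from $x$ to $y$. The right side of C3 vanishes when computed with $d$. So $w$ is within $O(\sqrt{\ell\eta})$ of the point with parameter $t$ on the $d_0$--geodesic from $x$ to $y$. The squared distance between two comparison points is a linear function of the squared side lengths, with coefficients in $[-1,1]$, so it changes by $O(\ell\eta)$ when $d$ is replaced by $d_0$. The triangle therefore satisfies the CAT(0) inequality up to $O(\sqrt{\ell\eta})$.

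The hypothesis on $\delta$ gives $\int_1^T\delta(t)^2t^{-2}dt\le C\delta(T)^2/T$ for $T\ge1$. Hence $\sqrt{\ell\eta}\le C'\kappa\delta(\ell)$, with $C,C'$ depending only on $\delta$. It suffices to take $\kappa$ small.
\end{proof}

\section{Questions}\label{sec:future}
The counterexamples above do not come with cocompact group actions, and we have not been able to decide whether such an action changes the answer.

\begin{qu}
Let $X$ be a proper asymptotically CAT(0) space with a cocompact isometry group. Is every Morse geodesic in $X$ strongly contracting, with no assumption on the rate $\delta$?
\end{qu}

Lemma \ref{lem:sublinear} uses an ultralimit, so outside the CAT(0) setting we have no explicit dependence of the contraction constant on $K$.

\begin{qu}
Does every $(K,0,M)$--stable subset of an injective space, with $1<K\le2$ and $M\ge1$, satisfy $\sup\rho_Y=O(M/(K-1))$, as in Theorem \ref{thm:cat}?
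\end{qu}

\end{document}
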